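\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ds}{\frac{\mathrm{d}s}{s}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\quad}

\title{A Short Proof of Approximate Minimum Conditional Entropy Coupling via Truncated Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the task of joining the marginal distributions of a class $X$ and features $Y_1,\ldots,Y_m$ so that $H(X|Y_1,\ldots,Y_m)$ is as small as possible. Li, Chen and Asoodeh proved that this NP-hard problem can be solved up to an additive $O(\log\log N)$ in time polynomial in $N$, the size of the joint probability table. We give a short, self-contained proof, based on writing the entropy of a distribution $S$ as an integral of its truncated mass $\sum_z\min\{S(z),s\}$. The proof gives a gap of $1+\varepsilon$ nats regardless of $N$, which answers their question of whether a constant gap is attainable. We also recover the explicit bound for their own algorithm, with a smaller constant.
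\end{abstract}

\section{Introduction}

Consider a class variable $X$ and features $\bY=(Y_1,\ldots,Y_m)$, all taking finitely many values, of which we know only the marginal distributions $P,Q_1,\ldots,Q_m$. How well could $\bY$ possibly predict $X$? Under the cross entropy loss, the answer is
\[
H^*:=\min_{\pi\in\calC(P,Q_1,\ldots,Q_m)}H_\pi(X|\bY),
\]
where $\calC(\cdots)$ is the set of couplings of the listed distributions. This is the \emph{minimum conditional entropy coupling (MCEC)} problem of Li, Chen and Asoodeh \cite{lca}. Write $n_X:=|\supp(P)|$, $N_Y:=\prod_i|\supp(Q_i)|$ and $N:=n_XN_Y$. Logarithms are natural, and $[a]_+:=\max\{a,0\}$.

The main result of \cite{lca} (Corollary~9, with Theorem~8 for the running time) is that one can find, in time polynomial in $N$, a coupling with
\begin{equation}
H(X|\bY)\le H^*+2\log(1+e^{-1}\log N)+\log(2e^2).\label{eq:lca}
\end{equation}
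Their \emph{$\varLambda$-MCEC algorithm} chooses the distribution $R$ of $\bY$ by linear programming, and then couples $P$ and $R$ greedily.

The difficulty is the choice of $R$. Once $R$ is fixed, we have a minimum entropy coupling problem with two marginals, whose value is well understood. To optimize over $R$, we need an estimate of that value which becomes \emph{convex} in $R$ after $H(R)$ is subtracted. In \cite{lca}, convexity is obtained by replacing Shannon entropy with the discrete layered entropy $\varLambda$. The analysis then draws on the majorization lattice, the one-bit guarantee for the greedy coupling \cite{rossi}, and several results in \cite{layered}: the comparison between $\varLambda$ and $H$, the entropy bound for conditional compression, and the mixed chain rule.

We observe that Shannon entropy need not be replaced. It is an integral, over thresholds $s$, of a quantity $M_R(s)$ that is concave in $R$. Up to one nat, the entropy of the best coupling of $P$ and $R$ is the same integral of $\max\{M_P(s),M_R(s)\}$. Subtracting under the integral sign leaves $[M_P(s)-M_R(s)]_+$, which is convex.

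This paper makes the following contributions:
\begin{itemize}
\item We prove that a coupling with $H(X|\bY)\le H^*+1+\varepsilon$ can be found in time polynomial in $N$ and $1/\varepsilon$ (Theorem~\ref{thm:main}). Already for $\varepsilon=1$, this implies \eqref{eq:lca} for every $N$. The proof consists of an integral identity, two pointwise inequalities and a Riemann sum. The only outside fact it uses is that linear programs can be solved in polynomial time.
\item We show that the $\varLambda$-MCEC algorithm itself satisfies \eqref{eq:lca} with $1$ in place of $\log(2e^2)$ (Corollary~\ref{cor:lambda}). This argument is also self-contained, and Theorem~\ref{thm:main} does not depend on it.
\end{itemize}

\subsection{Previous Works}

The MCEC problem, and the plan of a linear program followed by a greedy coupling, come from \cite{lca}, whose concluding section asks whether the gap can be made $O(1)$. The greedy coupling is due to Kocaoglu et al.\ \cite{kocaoglu}. For minimizing the \emph{joint} entropy, which covers the case $m=1$, constant gaps were obtained in \cite{cgv,rossi,li2021,compton2022,profile}, and approximation schemes in \cite{compton2025,wang}. These results do not select $R$, since $H(\bY)$ varies with the coupling when $m\ge2$.

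The work closest to our proof is that of Compton et al.\ \cite[Section~4.2]{profile}. The truncated mass appears there under the name $\text{Rem-Mass}^{\text{simple}}$, and the bound \eqref{eq:greedy} below is theirs. Wang \cite[Lemma~2.1]{wang} also integrates this bound to control the cost of a greedy coupling. Our inequality \eqref{eq:split} is the fact that a coupling is majorized by its marginals \cite{cgv}, written in a classical equivalent form \cite{marshall}. Sharper lower bounds for fixed marginals are given in \cite{profile,shkel}. What we add is the use of one integrand for both the upper and the lower bound, and the observation that the resulting estimate of the conditional entropy is convex in $R$.

\section{Conditional Entropy via Truncated Masses}

For a finite distribution $S$ and $s\ge0$, define the \emph{truncated mass}
\[
M_S(s):=\sum_z\min\{S(z),s\}.
\]
It lies in $[0,1]$, is nondecreasing in $s$, and is concave in $S$. Summing $\int_0^1\min\{p,s\}\,\mathrm{d}s/s=p+p\log(1/p)$ over the entries $p$ of $S$ gives
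\begin{equation}
\int_0^1M_S(s)\ds=H(S)+1.\label{eq:entropy}
\end{equation}
For a distribution $R$ of $\bY$, define
\[
\Phi(R):=\int_0^1\big[M_P(s)-M_R(s)\big]_+\ds.
\]
Since $\max\{a,b\}=[a-b]_++b$, we have
\begin{equation}
\int_0^1\max\{M_P(s),M_R(s)\}\ds=\Phi(R)+H(R)+1.\label{eq:max}
\end{equation}

The \emph{greedy coupling} $\gamma$ of $P$ and $R$ \cite{kocaoglu} is built as follows. Pick $x$ and $\by$ with the largest remaining masses in $P$ and $R$, respectively. Place the smaller of these two masses in the cell $(x,\by)$, subtract it from both, and repeat until nothing remains. Each step exhausts $x$ or $\by$, so no cell is used twice, and there are fewer than $n_X+N_Y$ steps.

\begin{proposition}\label{prop:sandwich}
For every $R$, the following hold.
\begin{enumerate}
\item Every $\pi\in\calC(P,R)$ satisfies $H_\pi(X|\bY)\ge\Phi(R)$.
\item The greedy coupling satisfies $H_\gamma(X|\bY)\le\Phi(R)+1$.
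\end{enumerate}
\end{proposition}

\begin{proof}
1) The marginals $P$ and $R$ are obtained by merging entries of $\pi$, and $\min\{a+b,s\}\le\min\{a,s\}+\min\{b,s\}$ for $a,b\ge0$. Hence
\begin{equation}
M_\pi(s)\ge\max\{M_P(s),M_R(s)\}.\label{eq:split}
\end{equation}
Integrating against $\mathrm{d}s/s$ and using \eqref{eq:entropy} and \eqref{eq:max} gives $H(\pi)\ge\Phi(R)+H(R)$.

2) Fix $s$, and consider the first step, if there is one, that places a mass of at most $s$. Just before this step, either all remaining masses in $P$, or all remaining masses in $R$, are at most $s$. The total mass still to be placed is then at most $M_P(s)$ or at most $M_R(s)$, respectively. All entries of $\gamma$ of size at most $s$ come out of this total, so
\begin{equation}
\sum_{x,\by}\gamma(x,\by)\,\mathbf{1}\{\gamma(x,\by)\le s\}\le\max\{M_P(s),M_R(s)\}.\label{eq:greedy}
\end{equation}
Against $\mathrm{d}s/s$, the left side integrates to $H(\gamma)$. By \eqref{eq:max}, $H(\gamma)\le\Phi(R)+H(R)+1$.
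\end{proof}

\section{Approximate MCEC}

\subsection{The $\Phi$-MCEC Linear Program}

It remains to minimize the convex function $\Phi$ over $\calC(Q_1,\ldots,Q_m)$. We do this by replacing the integral with a Riemann sum. Fix a rational $\varepsilon\in(0,1]$. Let $\rho:=1+\varepsilon/3$ and $s_k:=\rho^{-k}$. Let $K$ be the least integer with $n_Xs_K\le\varepsilon/3$, so that $K=O(\varepsilon^{-1}\log(3n_X/\varepsilon))$. Define
\[
\Phi_\varepsilon(R):=(\log\rho)\sum_{k=1}^K\big[M_P(s_k)-M_R(s_k)\big]_+.
\]

\begin{proposition}\label{prop:lp}
For every $R$, we have $-\varepsilon/3\le\Phi(R)-\Phi_\varepsilon(R)\le2\varepsilon/3$. A minimizer of $\Phi_\varepsilon$ over $\calC(Q_1,\ldots,Q_m)$ is given by a linear program with $O(KN_Y)$ variables and constraints.\footnote{Constant features can be discarded. After that, the number $\sum_i|\supp(Q_i)|$ of marginal constraints is at most $N_Y$.}
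\end{proposition}

\begin{proof}
Write $D(s):=[M_P(s)-M_R(s)]_+$. Since $M_P$ and $M_R$ are nondecreasing, for $s\in[s_k,s_{k-1}]$,
\[
-\big(M_R(s_{k-1})-M_R(s_k)\big)\le D(s)-D(s_k)\le M_P(s_{k-1})-M_P(s_k).
\]
Integrate over this interval, which has measure $\log\rho$ under $\mathrm{d}s/s$, and sum over $k$. Both outer sums telescope, giving
\[
\Big|\int_{s_K}^1D(s)\ds-\Phi_\varepsilon(R)\Big|\le\log\rho\le\varepsilon/3.
\]
As $0\le D(s)\le n_Xs$, the integral over $(0,s_K)$ lies in $[0,\varepsilon/3]$. This proves the first claim. The linear program has variables $R(\by),u_k(\by),b_k$, for $1\le k\le K$ and $\by\in\prod_i\supp(Q_i)$:
\begin{align}
\text{minimize}\quad&\textstyle\sum_kb_k\nonumber\\
\text{s.t.}\quad&R\in\calC(Q_1,\ldots,Q_m),\quad u_k(\by)\le R(\by),\quad u_k(\by)\le s_k,\nonumber\\
&b_k\ge0,\quad b_k\ge M_P(s_k)-\textstyle\sum_{\by}u_k(\by).\label{eq:lp}
\end{align}
For fixed $R$, it is optimal to take $u_k(\by)=\min\{R(\by),s_k\}$ and $b_k=D(s_k)$. The objective is then $\Phi_\varepsilon(R)/\log\rho$.
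\end{proof}

\subsection{The $\Phi$-MCEC Algorithm}

The \emph{$\Phi$-MCEC algorithm} has two steps:
\begin{enumerate}
\item (Linear programming step) Solve \eqref{eq:lp} to obtain a minimizer $\hat R$ of $\Phi_\varepsilon$.
\item (Greedy step) Output the greedy coupling $\gamma$ of $P$ and $\hat R$.
\end{enumerate}

\begin{theorem}\label{thm:main}
The $\Phi$-MCEC algorithm runs in time polynomial in $N$ and $1/\varepsilon$,\footnote{As usual, the inputs are rational, and the time also depends polynomially on their bit length. The coefficients of \eqref{eq:lp} are then rational numbers of polynomial bit length.} and outputs a coupling $\gamma\in\calC(P,Q_1,\ldots,Q_m)$ with
\[
H_\gamma(X|\bY)\le H^*+1+\varepsilon.
\]
\end{theorem}

\begin{proof}
The running time follows from Proposition~\ref{prop:lp}. Let $R^*$ be the distribution of $\bY$ under an optimal coupling. By Propositions~\ref{prop:sandwich} and~\ref{prop:lp},
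\[
H_\gamma(X|\bY)-1\le\Phi(\hat R)\le\Phi_\varepsilon(\hat R)+\tfrac{2\varepsilon}{3}\le\Phi_\varepsilon(R^*)+\tfrac{2\varepsilon}{3}\le\Phi(R^*)+\varepsilon\le H^*+\varepsilon.\qedhere
\]
\end{proof}

For $\varepsilon=1$, the gap is at most $2<\log(2e^2)$, so \eqref{eq:lca} follows. The linear program then has $O(N_Y\log(2n_X))$ variables and constraints, compared with $O(N_Yn_X)$ in \cite{lca}.

\subsection{The $\varLambda$-MCEC Algorithm}

In \cite{lca}, the bound \eqref{eq:lca} is stated for a particular algorithm, so we treat that algorithm too. Let $T_S(k)$ be the mass of $S$ outside its $k$ largest entries. Let $\theta_k:=k\log k-(k-1)\log(k-1)$ and $\psi_k:=\theta_{k+1}-\theta_k>0$. The $\varLambda$-MCEC algorithm finds $\hat R\in\calC(Q_1,\ldots,Q_m)$ minimizing
\[
L(R):=\sum_{k=1}^{n_X-1}\psi_k\big[T_P(k)-T_R(k)\big]_+,
\]
and outputs the greedy coupling $\gamma$ of $P$ and $\hat R$.\footnote{Minimizing $L$ is a linear program with $O(N)$ variables and constraints, as noted in \cite{lca}. Indeed, $T_R(k)=\max_{s\ge0}(M_R(s)-ks)$, attained at the $k$-th largest entry of $R$. So in \eqref{eq:lp} we may take $K=n_X-1$, make each $s_k\ge0$ a variable, replace $M_P(s_k)$ by $T_P(k)+ks_k$, and minimize $\sum_k\psi_kb_k$.} Its \emph{refined} version then repeatedly replaces the current coupling $\pi$ by a coupling $\pi'$ that minimizes $\mathbb{E}_{\pi'}[-\log\pi(X|\bY)]$ subject to $\supp(\pi')\subseteq\supp(\pi)$.

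Write $c:=\log(1+e^{-1}\log N)$. The following comparison is proved in the Appendix.

\begin{proposition}\label{prop:compare}
For every $R\in\calC(Q_1,\ldots,Q_m)$ and $\pi\in\calC(P,R)$,
\[
\Phi(R)-c\le L(R)\le H_\pi(X|\bY)+c.
\]
\end{proposition}

\begin{corollary}\label{cor:lambda}
With or without refinement, the output of the $\varLambda$-MCEC algorithm satisfies
\[
H(X|\bY)\le H^*+2\log(1+e^{-1}\log N)+1.
\]
\end{corollary}

\begin{proof}
With $R^*$ as before, Propositions~\ref{prop:sandwich} and~\ref{prop:compare} give
\[
H_\gamma(X|\bY)-1\le\Phi(\hat R)\le L(\hat R)+c\le L(R^*)+c\le H^*+2c.
\]
In a refinement step, $H_{\pi'}(X|\bY)\le\mathbb{E}_{\pi'}[-\log\pi(X|\bY)]\le H_\pi(X|\bY)$, by Gibbs' inequality and the feasibility of $\pi$.
\end{proof}

\section{Conclusion and Limitation}

Subtracting $H(R)$ one threshold at a time turns MCEC into a convex problem, at a cost of at most one nat. This gives the approximation theorem of \cite{lca} with a constant gap. We close with what the argument leaves open.

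\runin{Smaller gaps.} A finer grid reduces $\varepsilon$, but does not affect the one nat lost in Proposition~\ref{prop:sandwich}. We do not know whether the approximation schemes in \cite{compton2025,wang} extend to MCEC.

\runin{Many features.} As in \cite{lca}, the linear program has a variable for each value of $\bY$, so its size is exponential in $m$.

\runin{Prediction.} Our guarantees concern the conditional entropy of the coupling that is found. We make no claim about the accuracy of the associated predictor under the true joint distribution.

\appendices

\section{Proof of Proposition~\ref{prop:compare}}

Let $S^\downarrow(k)$ be the $k$-th largest entry of $S$, taken to be zero beyond its support. The discrete layered entropy \cite{shannon,layered} is
\[
\varLambda(S):=\sum_{k\ge1}\theta_kS^\downarrow(k)=\sum_{k\ge1}\psi_kT_S(k),
\]
where the second form follows from summation by parts and $\theta_1=0$. If $S$ has at most $N$ nonzero entries, then
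\begin{equation}
\varLambda(S)\le H(S)\le\varLambda(S)+c.\label{eq:layered}
\end{equation}
The first inequality is Shannon's \cite{shannon}. It follows from the concavity of $H$, because $S^\downarrow$ is a mixture of uniform distributions on sets $\{1,\ldots,j\}$, and $j^{-1}\sum_{k\le j}\theta_k=\log j$. The second is a finite-alphabet counterpart of a bound in \cite{layered}, and follows from an argument familiar from one-to-one codes \cite{cover}. Since $\theta_k=\int_{k-1}^k\log(et)\,\mathrm{d}t$, two applications of Jensen's inequality give
\[
H(S)-\varLambda(S)=\sum_kS^\downarrow(k)\log\frac{e^{-\theta_k}}{S^\downarrow(k)}\le\log\sum_{k=1}^Ne^{-\theta_k}\le\log\Big(1+\int_1^N\frac{\mathrm{d}t}{et}\Big)=c.
\]

The sequences $T_P$ and $T_R$ are convex and decrease from $1$ to $0$, so the same holds for their maximum. Its successive decrements therefore form a nonincreasing distribution $W$ with $T_W=\max\{T_P,T_R\}$. This is the distribution written $P\wedge R$ in \cite{lca}. It has at most $N$ nonzero entries, and $L(R)=\varLambda(W)-\varLambda(R)$ since $T_P(k)=0$ for $k\ge n_X$.

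For the upper bound, any $k$ cells of $\pi$ lie in at most $k$ rows and at most $k$ columns, so $T_\pi\ge T_W$. By \eqref{eq:layered},
\[
L(R)\le\varLambda(\pi)-\varLambda(R)\le H(\pi)-H(R)+c=H_\pi(X|\bY)+c.
\]

For the lower bound, note that $M_S(s)=\min_{k\ge0}(ks+T_S(k))$, with the minimum attained when $k$ is the number of entries exceeding $s$. Hence $M_W\ge\max\{M_P,M_R\}$. By \eqref{eq:entropy}, \eqref{eq:max} and \eqref{eq:layered},
\[
\Phi(R)\le H(W)-H(R)\le\varLambda(W)+c-\varLambda(R)=L(R)+c.
\]
This proves both bounds. \hfill$\square$

\end{document}
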